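\documentclass{article}
\usepackage{amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{CPT VIOLATION IN NEUTRAL MESONS FROM\\
QUARK OPERATORS OF ANY DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parameter for CPT violation in neutral-meson oscillations is derived in QCD from the quark and gluon operators of the standard-model extension. At each odd mass dimension, the term of highest rank in the meson velocity is fixed exactly by moments of the meson's valence distributions. Existing data then limit nonminimal coefficients for individual flavors, at dimension five to $3\times10^{-24}$~GeV$^{-1}$ for the strange quark and $4\times10^{-19}$~GeV$^{-1}$ for the bottom quark.
\end{abstract}

\section{Introduction}

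CPT and Lorentz invariance are exact in the standard model. Small departures from them can be described by the standard-model extension (SME)~\cite{ck,kl}, whose operators are ordered by their mass dimension $d$. Oscillations of the mesons $P=K,D,B_d,B_s$ are among the sharpest probes of its quark sector.

The relevant observable $\xi$ is proportional to the difference $\Delta\Lambda$ of the diagonal elements of the effective hamiltonian. For $d=3$, Kosteleck\'y showed that $\Delta\Lambda\approx\beta^\mu\Delta a_\mu$, where $\beta^\mu$ is the meson four-velocity and $\Delta a_\mu$ combines the coefficients of the two valence quarks~\cite{ak,talk}. The resulting dependence on momentum and sidereal time has been sought in all four systems~\cite{ktev,kloe,focus,lhcb1,lhcb2}.

Less is known for $d>3$. Edwards and Kosteleck\'y~\cite{ek} obtained $\xi$ for any $d$ by treating the meson as a point scalar. They left open both the relation of their coefficients to those of the SME and the role of interaction terms. Lehnert and Roberts~\cite{lr} recently addressed the first question for kaons at $d=5$, using chiral perturbation theory. Their relation contains an undetermined hadronic factor, expected to be of order unity. The method does not apply to heavy mesons, for which a similar relation was conjectured.

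This work derives the relation for every odd $d$ and all four mesons, at first order in the SME coefficients and to all orders in the strong interaction. At each such $d$, only one operator per flavor contributes to the term of highest rank in $\beta^\mu$. The hadronic factors are identified and evaluated, which turns the data into limits on quark coefficients.

The main tool is the twist expansion. Gagnon and Moore~\cite{gm} used twist-two operators and parton distributions to find Lorentz-violating dispersion relations for cosmic-ray hadrons, and the same operators appear in the SME treatment of hard scattering~\cite{klsv}. That idea is combined here with a classification of the operators that can distinguish a spinless meson from its antiparticle.

\section{Basics}

A superposition $\Psi$ of $P^0$ and $\ol{P^0}$ evolves in proper time $t$ as $i\partial_t\Psi=\Lambda\Psi$. If $\Delta\lambda$ is the difference of the eigenvalues of the $2\times2$ matrix $\Lambda$, then~\cite{ak,talk}
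\begin{equation}
\xi=\frac{\Delta\Lambda}{\Delta\lambda},\qquad
\Delta\Lambda=\Lambda_{11}-\Lambda_{22}.
\end{equation}

Take the lagrangian at a hadronic scale to be that of QCD, with $\theta=0$, plus a perturbation $\delta{\cal L}$. The perturbation is any finite sum of hermitian local quark and gluon operators with constant coefficients that leaves the action gauge invariant. Operators are renormalized in the $\ol{\rm MS}$ scheme at a scale $\mu$.

Two approximations are made. Only first order in $\delta{\cal L}$ is kept, and electroweak corrections to its matrix elements are neglected. The weak interactions therefore enter through $\Delta\lambda$ alone, and flavor-changing terms in $\delta{\cal L}$ do not affect $\Delta\Lambda$. Changes in decay amplitudes, which lack the enhancement $1/\Delta\lambda$, are omitted as usual.

In QCD the meson is stable, and the two-point function of an interpolating field has a pole $iZ/(p^2-m_P^2)$. Normalize states to $2E(2\pi)^3\delta^3(\vec p-\vec p\,')$. By the reduction formula, one insertion of $i\int d^4y\,\delta{\cal L}(y)$ adds the double pole
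\begin{equation}
\frac{-iZ\,\bra{P^0}\delta{\cal L}(0)\ket{P^0}}{(p^2-m_P^2)^2}.
\end{equation}
This holds even if $\delta{\cal L}$ contains time derivatives, since contact terms produce no double pole. The mass shell is thus displaced by $\delta(p^2)=-\bra{P^0}\delta{\cal L}\ket{P^0}$. Along the trajectory $x^\mu=\beta^\mu t$, the phase $p\cdot x$ changes by $t\,\beta\cdot\delta p=t\,\delta(p^2)/2m_P$. Repeating the argument for the antimeson gives
\begin{equation}
\Delta\Lambda=-\frac{1}{2m_P}
\Big(\bra{P^0}\delta{\cal L}\ket{P^0}
-\bra{\ol{P^0}}\delta{\cal L}\ket{\ol{P^0}}\Big),
\label{shift}
\end{equation}
with both states at momentum $p^\mu=m_P\beta^\mu$. Total derivatives drop out of these forward matrix elements.

Decompose $\delta{\cal L}$ into operators of definite dimension in irreducible Lorentz representations. Among them are
\begin{equation}
\delta{\cal L}\supset-\sum_f\sum_{n\ {\rm odd}}
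a^f_{\mu_1\cdots\mu_n}\,
\ol q_f\gamma^{\mu_1}iD^{\mu_2}\cdots iD^{\mu_n}q_f ,
\label{lag}
\end{equation}
where $f$ labels the flavor and $d=n+2$. Each coefficient is real, symmetric and traceless. For $n=1$ it is the usual $a^f_\mu$. For $n=3$ it is the symmetric traceless part of $a_f^{(5)}$ in Ref.~\cite{kl}. In a chiral basis it is the average of the left- and right-handed coefficients of the mass eigenstate $q_f$.

\section{Theory for CPT Violation}

Let $q_f(x)$ and $\ol q_f(x)$ be the quark and antiquark distributions in $P^0$ at the scale $\mu$, and define the valence moments
\begin{equation}
v_n^f=\int_0^1dx\,x^{n-1}\big[q_f(x)-\ol q_f(x)\big].
\label{mom}
\end{equation}
The main result is that, for any $\delta{\cal L}$ of the above type,
\begin{equation}
\Delta\Lambda=2\sum_{n\ {\rm odd}}m_P^{\,n-1}
\Big(\sum_f v_n^f\,a^f_{\mu_1\cdots\mu_n}+h_{\mu_1\cdots\mu_n}\Big)
\beta^{\mu_1}\cdots\beta^{\mu_n}.
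\label{main}
\end{equation}
Here $h_{\mu_1\cdots\mu_n}$ is real, symmetric and traceless, and it receives contributions only from operators with $d\geq n+3$. The derivation has three steps.

The first step uses spacetime symmetry. The expectation value of an operator $O$ in a spinless state at rest is rotation invariant. The Lorentz representation $(j_1,j_2)$ contains a rotational singlet only if $j_1=j_2$, and it then contains exactly one. Hence only symmetric traceless tensors contribute. For rank $n$, covariance gives
\begin{equation}
\bra{P^0}O^{\mu_1\cdots\mu_n}\ket{P^0}
=c_O\,\big(p^{\mu_1}\cdots p^{\mu_n}-{\rm traces}\big),
\label{cov}
\end{equation}
with $c_O$ a real constant. The CPT symmetry of unperturbed QCD multiplies a hermitian tensor of rank $n$ by $(-1)^n$ and exchanges $P^0$ and $\ol{P^0}$ at fixed momentum. In Eq.~\eqref{shift}, even ranks therefore cancel and odd ranks are doubled.

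Charge conjugation also exchanges the two states, so only C-odd operators survive. This removes the gluon Chern--Simons term, which is C even. The remaining operators can be taken gauge invariant.

The second step finds the lowest dimension at which rank $n$ can occur, using the standard light-cone counting~\cite{bkm}. Denote contraction with the null vector $(1,0,0,1)$ by an index $+$, the opposite null direction by $-$, and the transverse directions by $i,j$. The constant $c_O$ is fixed by the expectation value of $O_{+\cdots+}$ at rest. This component has weight $n$ under boosts along the 3-axis and is invariant under rotations about it.

Assign to each building block a twist, equal to its dimension minus its boost weight. A quark field splits into projections $q_\pm$ of weights $\pm\frac12$. With $G_{\mu\nu}$ the gluon field strength and $m_f$ a quark mass, the twists are
\begin{equation}
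\begin{array}{ll}
0:& D_+,\\
1:& D_i,\ q_+,\ G_{+i},\ m_f,\\
2:& D_-,\ q_-,\ G_{+-},\ G_{ij},\\
3:& G_{-i}.
\end{array}
\end{equation}
In every monomial of $O_{+\cdots+}$ these numbers add to $d-n$. A color singlet needs at least two quark fields or field strengths, so $d\geq n+2$. Equality requires exactly two of them, both of twist one, with no derivative other than $D_+$.

Integration by parts moves all derivatives onto one field. The flavor-conserving possibilities invariant under rotations about the axis are then
\begin{equation}
\begin{array}{ll}
\ol q_f\gamma_+(iD_+)^{n-1}q_f,\qquad&
\ol q_f\gamma_+\gamma_5(iD_+)^{n-1}q_f,\\[4pt]
\delta_{ij}\,{\rm tr}\,G_{+i}D_+^{n-2}G_{+j},&
\epsilon_{ij}\,{\rm tr}\,G_{+i}D_+^{n-2}G_{+j}.
\end{array}
\end{equation}
The two on the right change sign under the reflection $x^1\to-x^1$, so their expectation values vanish. For odd $n$, the gluon operator on the left equals its own negative after $n-2$ integrations by parts, so it is a total derivative. Only the first operator remains, and it is the one in Eq.~\eqref{lag}. Every other contribution of rank $n$ has $d\geq n+3$, and their sum defines $h_{\mu_1\cdots\mu_n}$.

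The third step evaluates the surviving matrix element. The operator definition of parton distributions~\cite{cs} implies that
\begin{equation}
\bra{P^0}\ol q_f\gamma_+(iD_+)^{n-1}q_f\ket{P^0}
=2p_+^n\int_0^1dx\,x^{n-1}\big[q_f(x)+(-1)^n\ol q_f(x)\big].
\end{equation}
For odd $n$ this gives $c_O=2v_n^f$. The traces in Eq.~\eqref{cov} vanish against the traceless coefficient. Equation \eqref{shift} then yields the contribution $(2v_n^f/m_P)\,a^f_{\mu_1\cdots\mu_n}p^{\mu_1}\cdots p^{\mu_n}$, which establishes Eq.~\eqref{main}.

Terms of different rank in Eq.~\eqref{main} are linearly independent, being eigenfunctions of the laplacian on the hyperboloid $\beta^\mu\beta_\mu=1$ with different eigenvalues. Each is therefore separately observable. The meson coefficients of Ref.~\cite{ek} are defined by $\xi^{(d)}=m_P^{d-3}k^{(d)}_{\mu_1\cdots\mu_n}\beta^{\mu_1}\cdots\beta^{\mu_n}/\Delta\lambda$, so the matching sought there is
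\begin{equation}
k^{(d)}_{\mu_1\cdots\mu_n}
=2\sum_f v_n^f\,a^f_{\mu_1\cdots\mu_n}+2h_{\mu_1\cdots\mu_n},
\qquad n=d-2.
\label{match}
\end{equation}

The last term is absent if $\delta{\cal L}$ has no operators of dimension above $d$. If it does have them, and the coefficients scale with powers of a large mass $M$, this term is suppressed by at least one power of a hadronic mass over $M$.

The counting also settles the role of strong-interaction terms. A quark bilinear with an explicit field strength has twist at least three, and a four-quark operator has twist at least four. Neither can reach the highest rank at its dimension. A C-odd operator made only of gluons needs three field strengths, and so first has odd rank at $d=7$. In particular, with all operators of $d\leq5$ present, the cubic term in $\Delta\Lambda$ is given exactly by $\sum_fv_3^fa^f_{\lambda\mu\nu}$. Every other coefficient, including the traces of $a^{(5)}_f$, either drops out or shifts $\Delta a_\mu$.

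\section{Moments}

For $n=1$ the moments are the conserved flavor numbers. A meson $P^0=q_1\ol q_2$ thus has
\begin{equation}
\Delta\Lambda=2\beta^\mu\big(a^{q_1}_\mu-a^{q_2}_\mu\big)
\label{minimal}
\end{equation}
at $d=3$, with no binding corrections. This checks the normalization, since it also follows from removing $a^f_\mu$ by a phase redefinition of $q_f$~\cite{ck}. Related parameter-free results for hadrons appear in Ref.~\cite{as}.

For $n\geq3$ the moments depend on $\mu$. At one loop~\cite{gw},
\begin{equation}
v_n^f\propto\alpha_s(\mu)^{c_n/b_0},\qquad
c_n=\frac43\Big[4\sum_{k=1}^n\frac1k-3-\frac{2}{n(n+1)}\Big],
\end{equation}
where $b_0=11-\frac23N_f$ for $N_f$ active flavors. The coefficients run inversely, leaving $\xi$ unchanged. For $n=3$ they grow by about a factor of two between 2~GeV and the $Z$ mass.

Flavors other than $q_1$ and $q_2$ can also contribute for $n\geq3$, through quark-disconnected diagrams. If $m_{q_1}=m_{q_2}$, however, the exchange $q_1\leftrightarrow q_2$ is a symmetry that maps $P^0$ to $\ol{P^0}$. The operators are C odd, so then
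\begin{equation}
v_n^{q_1}=-v_n^{q_2},\qquad v_n^f=0\quad(f\neq q_1,q_2).
\end{equation}
The form $k^{(5)}\propto a^s-a^d$ found in Ref.~\cite{lr} at leading chiral order is therefore exact for equal masses, and it extends to every odd $d$.

For kaons, the moments with $n=3$ have been computed on the lattice at physical quark masses~\cite{lat}. That calculation uses one lattice spacing and omits disconnected diagrams. By isospin it gives, for the $K^0$ at $\mu=2$~GeV,
\begin{equation}
v_3^d=0.0925(11),\qquad v_3^s=-0.1431(9).
\end{equation}
Equation \eqref{match} becomes
\begin{equation}
k^{(5)}_K\simeq0.185\,a^d-0.286\,a^s .
\label{kaon}
\end{equation}
Up to an overall sign convention, these two numbers are the factors left undetermined in Ref.~\cite{lr}. They are about five and three and a half times smaller than unity.

A flavor-independent coefficient $a$ cancels both in Eq.~\eqref{minimal} and at leading chiral order. Equation \eqref{kaon} instead gives $k_K^{(5)}\simeq-0.10\,a$, so kaons also test flavor-blind CPT violation. This number is less certain than the separate factors, because the omitted diagrams enter at the same order in $m_s-m_d$.

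For a heavy quark $Q$, the moments follow from the heavy-quark expansion~\cite{hq}. Let $Q_\beta$ be the effective field and $m_Q$ the pole mass. The operator in Eq.~\eqref{lag} matches onto $C_nm_Q^{n-1}\beta^{\mu_1}\cdots\beta^{\mu_n}\ol Q_\beta Q_\beta$, with $C_n$ perturbative. At the next order it matches onto $\ol Q_\beta iD^\mu Q_\beta$, whose leading forward matrix element is proportional to $\beta^\mu$ and so vanishes by the equation of motion. Since $\av{\ol Q_\beta Q_\beta}=2m_P$ up to second-order corrections,
\begin{equation}
|v_n^Q|=\Big(\frac{m_Q}{m_P}\Big)^{n-1}
\Big[C_n+O\big(\Lambda_{\rm QCD}^2/m_Q^2\big)\Big].
\label{heavy}
\end{equation}

The factor $C_n$ is the corresponding moment for an on-shell heavy quark. Its distribution at one loop is~\cite{ks}
\begin{equation}
\delta(1-x)+\frac{2\alpha_s}{3\pi}
\bigg[\frac{1+x^2}{1-x}
\Big(\ln\frac{\mu^2}{m_Q^2}-1-2\ln(1-x)\Big)\bigg]_+ .
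\end{equation}
Introduce the $\ol{\rm MS}$ mass through $m_Q=\ol m_Q(1+4\alpha_s/3\pi)$ and set $\mu=\ol m_Q$. To this order,
\begin{align}
|v_n^Q|&=\Big(\frac{\ol m_Q}{m_P}\Big)^{n-1}
\Big[1+\frac{2\alpha_s}{3\pi}\big(2n-2+I_n\big)\Big],\\
I_n&=\int_0^1dx\,\frac{(1+x^2)(1-x^{n-1})}{1-x}\big[1+2\ln(1-x)\big].
\nonumber
\end{align}
For $n=3$ the integral is $\frac{25}{12}-\frac{415}{72}=-\frac{265}{72}$, and so
\begin{equation}
|v_3^Q|=\frac{\ol m_Q^2}{m_P^2}\Big(1+\frac{23\alpha_s}{108\pi}\Big).
\end{equation}

With $\ol m_b=4.18$~GeV and $\ol m_c=1.27$~GeV, this gives $0.64$, $0.62$ and $0.48$ for $B_d$, $B_s$ and $D$. The omitted terms are expected to be about 10\% for bottom and several tens of percent for charm. The rounded-down values $0.6$ and $0.4$ are used below. Equation \eqref{heavy} also shows that $m_P^{n-1}v_n^b$ is independent of the light quark at leading power. A bottom-quark coefficient must therefore produce the same $\Delta\Lambda$ in $B_d$ and $B_s$ mesons of equal velocity, up to power corrections.

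Higher moments can be bounded from below with one further assumption. Suppose that $q_f(x)-\ol q_f(x)$ has a single sign for each valence flavor. This holds in the usual parametrizations but is not a theorem. Its modulus is then a probability density, and Jensen's inequality gives
\begin{equation}
|v_n^f|\geq|v_3^f|^{(n-1)/2},\qquad n\geq3.
\label{jensen}
\end{equation}
The assumption is used only for the numerical limits with $d\geq7$.

\section{Experiment}

The decay asymmetries of Ref.~\cite{talk} apply to the present $\xi$ without change. The most sensitive data involve collimated mesons with large boost $\gamma$. For these, $\beta^\mu\simeq\gamma N^\mu$ in the Sun-centered frame, where
\begin{equation}
N^\mu=(1,\ \sin\chi\cos\Omega\hat t,\ \sin\chi\sin\Omega\hat t,\ \cos\chi).
\end{equation}
Here $\chi$ is the angle between the beam and the Earth's axis, $\Omega$ is the sidereal frequency, and $\hat t$ is the sidereal time. For each flavor and rank, define $A_0$, $A_X$, $A_Y$ by
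\begin{equation}
a^f_{\mu_1\cdots\mu_n}N^{\mu_1}\cdots N^{\mu_n}
=A_0+\sin\chi\,\big(A_X\cos\Omega\hat t+A_Y\sin\Omega\hat t\,\big)+\cdots,
\end{equation}
where the dots denote higher harmonics. For $n=1$ these are $a_T+a_Z\cos\chi$, $a_X$ and $a_Y$, the combinations fitted in existing searches. For $n=3$, with $c=\cos\chi$, $s=\sin\chi$ and tracelessness imposed,
\begin{align}
A_0&=(1+\tfrac32s^2)a_{TTT}+3c(1+\tfrac12s^2)a_{TTZ}\nonumber\\
&\quad+3(c^2-\tfrac12s^2)a_{TZZ}+c(c^2-\tfrac32s^2)a_{ZZZ},\\
A_X&=3(1+\tfrac14s^2)a_{TTX}+6c\,a_{TXZ}+3(c^2-\tfrac14s^2)a_{XZZ},\nonumber
\end{align}
and $A_Y$ follows from $X\to Y$. The Fermilab beams have $|c|\simeq0.6$, and LHCb has $c=-0.38$.

Published fits assume a signal linear in $\gamma$, so their response to $\gamma^n$ is needed. Take the exposure to be uniform in $\hat t$, so that harmonics do not mix. For a small signal, a likelihood fit reduces to weighted least squares. Let brackets denote the weighted average over events, and set $\ol\gamma=\av\gamma$.

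Suppose a harmonic of $\Delta\Lambda$ has true amplitude $K\gamma^n$ and is fitted to $C\gamma+b$. The offset $b$ represents a nuisance parameter, constrained by a penalty $wb^2$. Minimizing $\av{(K\gamma^n-C\gamma-b)^2}+wb^2$ gives
\begin{equation}
\frac CK=
\frac{\av{(\gamma-\ol\gamma)(\gamma^n-\ol\gamma^{\,n})}
+\kappa\,\ol\gamma\av{\gamma^n}}
{\av{(\gamma-\ol\gamma)^2}+\kappa\,\ol\gamma^{\,2}}
\geq\ol\gamma^{\,n-1},
\qquad\kappa=\frac{w}{1+w}.
\end{equation}
The inequality follows from $(\gamma^n-\ol\gamma^{\,n})/(\gamma-\ol\gamma)\geq\ol\gamma^{\,n-1}$ and $\av{\gamma^n}\geq\ol\gamma^{\,n}$. An analysis that averages over momentum first has $C/K=\av{\gamma^n}/\ol\gamma$, which obeys the same bound. Conversion with the mean boost is thus conservative, provided the weighted mean is no smaller than the quoted one.

Let $L$ be a published limit on one of the three combinations of $a^{q_1}_\mu-a^{q_2}_\mu$, normalized as in Eq.~\eqref{minimal}. As is customary, take one flavor and one rank at a time. With $\ol E=\ol\gamma m_P$, the corresponding combination at dimension $d$ obeys
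\begin{equation}
|A|\leq\frac{L}{|v_{d-2}^f|\,\ol E^{\,d-3}}
\leq\frac{L}{\varepsilon_f^{\,d-3}},
\qquad\varepsilon_f=|v_3^f|^{1/2}\,\ol E .
\label{limit}
\end{equation}
The second step is an identity for $d=5$ and uses Eq.~\eqref{jensen} for larger $d$. The dimension must be moderate enough for the angular spread of the mesons to remain unimportant.

The literature uses two normalizations. Kaon analyses define $\Delta a_\mu$ so that $|\Delta\Lambda|=2|\beta^\mu\Delta a_\mu|$, and their limits give $L$ directly. The heavy-meson analyses use $\Delta\Lambda=\beta^\mu\Delta a_\mu$, so their limits must be halved.

For kaons, with $\ol\gamma\simeq100$, the inputs are the preliminary KTeV limit of $9.2\times10^{-22}$~GeV on $\Delta a_X$ and $\Delta a_Y$~\cite{ktev} and the estimated time-averaged limit of $5\times10^{-21}$~GeV~\cite{ak}. For charm, with $\ol\gamma\simeq39$, FOCUS gives $4.8\times10^{-16}$~GeV for the time average and $7.0\times10^{-16}$~GeV for the first harmonic~\cite{focus}. Both apply to $N_D\Delta a_\mu$, where $N_D$ is the function of the mixing parameters defined in that work. LHCb has $\ol\gamma\simeq20$. With errors added in quadrature, its results for $(\Delta a_\parallel,\Delta a_X,\Delta a_Y)$ are~\cite{lhcb1,lhcb2}
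\begin{align}
B_d:&\quad(-0.10\pm0.98,\ 1.97\pm1.33,\ 0.44\pm1.29)\times10^{-15}\ {\rm GeV},\nonumber\\
B_s:&\quad(0.62\pm0.78,\ -0.11\pm1.32,\ 0.78\pm1.27)\times10^{-14}\ {\rm GeV}.
\end{align}
For these, the limit is taken as the modulus of the central value plus two standard deviations. Table~\ref{tab} lists the results.

\begin{table}[ht]
\centering
\begin{tabular}{llcccc}
\hline
Quark&Meson&$\ol E$ (GeV)&$\varepsilon_f$ (GeV)&$|A_0|$&$|A_X|,\ |A_Y|$\\
\hline
down&$K$&50&15&$2.2\times10^{-23}$&$4.0\times10^{-24}$\\
strange&$K$&50&19&$1.4\times10^{-23}$&$2.6\times10^{-24}$\\
charm&$D$&73&46&$1.1\times10^{-19}/|N_D|$&$1.7\times10^{-19}/|N_D|$\\
bottom&$B_d$&106&82&$1.5\times10^{-19}$&$3.5\times10^{-19}$\\
bottom&$B_s$&107&83&$1.6\times10^{-18}$&$2.4\times10^{-18}$\\
\hline
\end{tabular}
\caption{Limits on $d=5$ quark coefficients, in GeV$^{-1}$. The scale is $\mu=2$~GeV for light quarks and $\mu=\ol m_Q$ for heavy quarks. The entries inherit the uncertainties of the moments. For larger odd $d$, multiply by $\varepsilon_f^{\,5-d}$.}
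\label{tab}
\end{table}

Apart from the new $B_s$ result, the same data were used for the meson-level limits of Ref.~\cite{ek}. The entries in Table~\ref{tab} instead apply to coefficients in the quark lagrangian and contain no undetermined hadronic factor. They also extend beyond $d=5$. At $d=7$, for example, $|A_X|$ and $|A_Y|$ are below about $8\times10^{-27}$~GeV$^{-3}$ for the strange quark and $6\times10^{-23}$~GeV$^{-3}$ for the bottom quark.

Scattering experiments constrain other combinations of the $d=5$ coefficients at about $10^{-5}$ to $10^{-8}$~GeV$^{-1}$~\cite{zeus,ls}. The strange-quark entries lie more than fourteen orders of magnitude below this range, and the $B_d$ entries more than ten. Cosmic rays give much tighter limits, but for isotropic coefficients with assumed relations among the parton species~\cite{gm}.

The three combinations in Table~\ref{tab} involve ten of the sixteen components of $a^f_{\lambda\mu\nu}$. The other six appear only in the second and third sidereal harmonics. Fitting those harmonics in the existing LHCb samples would extend the bottom-quark limits to them, and Eq.~\eqref{main} would convert the results with the same moment $v_3^b$.

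\end{document}
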